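\documentclass{amsart}

\title{Logarithmic counts of commuting triples via buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{productform}{Theorem 1$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
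\newcommand{\im}{\operatorname{im}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\begin{abstract}
We prove a formula of Feit--Fine type for three commuting matrices. It
gives, for every size and over every finite field, the number of points
of Joyce's logarithm of the stack of commuting triples, with no weighting
by vanishing cycles. As applications we obtain a closed formula for a
signed count of commuting nilpotent triples, and we determine the point
counts of the Quot schemes of points on any smooth threefold to first
order at rank zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\FF_q$ be a finite field of any characteristic, and write $|V|$
for the number of $k$-points of a variety $V$. If $C_2(n)$ denotes the
variety of pairs of commuting $n\times n$ matrices, then a theorem of
Feit and Fine \cite{FF} says that
\begin{equation}\label{eq:FF}
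\sum_{n=0}^\infty\frac{|C_2(n)|}{|\GL(n)|}\,t^n
=\prod_{d=1}^\infty\prod_{i=0}^\infty(1-q^{1-i}t^d)^{-1}.
\end{equation}

Now consider the variety of commuting triples,
\[
C(n)=\{(X,Y,Z)\in\End(n)^3:[X,Y]=[Y,Z]=[Z,X]=0\}.
\]
The quotient $C(n)/\GL(n)$ is the stack of sheaves of length $n$ on
$\AA^3$. It is an open problem to find an analogue of \eqref{eq:FF} for
this stack, or for the Quot schemes of points on a threefold; see the
introduction of \cite{FR}. Graffeo, Monavari, Moschetti and Ricolfi
\cite{GMMR} compute the classes of the punctual Quot schemes in length at
most $4$ and of the punctual Hilbert schemes in length at most $8$, and
they ask when the latter are polynomials in the Lefschetz motive. A
formula for all $n$ is available for the \emph{virtual} classes
\cite{BBS}, in which points are weighted by vanishing cycles.

Here we solve the problem, without such weights, for the logarithm of the
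stack in the sense of Joyce \cite{Joyce}. Let
$\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a composition of $n$, that is, a
sequence of $\ell=\ell(\alpha)$ positive integers with sum $n$. Let
$P_\alpha\subset\GL(n)$ be the group of block upper triangular matrices
with these block sizes, let $\p_\alpha$ be its Lie algebra, and put
$C(\alpha)=C(n)\cap\p_\alpha^3$. The stacks $C(\alpha)/P_\alpha$
parameterize flags of sheaves, so they are the products of the stacks
$C(\alpha_i)/\GL(\alpha_i)$ in the Hall algebra. Thus
\[
J_n=\sum_{\alpha}\frac{(-1)^{\ell(\alpha)-1}}{\ell(\alpha)}\,
\frac{|C(\alpha)|}{|P_\alpha|}
\]
is the number of points of Joyce's class $\epsilon_n$, the degree $n$
part of the Hall algebra logarithm of the stack of all zero-dimensional
sheaves on $\AA^3$.

All of our formulas involve the polynomials
\[
\omega_d(q)=\sum_{j=1}^{d}q^{\gcd(j,d)-1}.
\]
The first four are $1$, $q+1$, $q^2+2$ and $q^3+q+2$.

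\begin{theorem}\label{thm:J}
For every $n\geq1$ and every prime power $q$,
\[
J_n=\frac1n\sum_{de=n}\frac{q^{3e}\,\omega_d(q^e)}{q^e-1}.
\]
\end{theorem}

Expanding $(q^e-1)^{-1}$ in powers of $q^{-e}$ and summing over $e$ turns
this into an equivalent product formula.

\begin{productform}
We have
\[
\exp\Big(\sum_{n=1}^\infty J_nt^n\Big)=
\prod_{d=1}^\infty\prod_{j=1}^d\prod_{i=0}^\infty
\big(1-q^{\gcd(j,d)+1-i}\,t^d\big)^{-1/d}.
\]
\end{productform}

As $q\to1$, the expression for $(q-1)J_n$ tends to $\sum_{e\mid n}e^{-2}$.
This is the known numerical invariant of zero-dimensional sheaves
\cite{Toda}, which up to sign is their generalized Donaldson--Thomas
invariant \cite[\S6.3]{JS}.

Theorem~\ref{thm:J} can also be stated without flags. Let
$C^{\nil}(n)\subset C(n)$ be the locus where $X$, $Y$ and $Z$ are
nilpotent. For $w=(X,Y,Z)$ in this locus put
\[
\gamma(w)=\dim k^n/(\im X+\im Y+\im Z),
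\]
the number of generators of the corresponding module.

\begin{theorem}\label{thm:nil}
For every $n\geq1$ and every prime power $q$,
\[
\frac1{|\GL(n)|}\sum_{w\in C^{\nil}(n)(k)}\ \prod_{i=1}^{\gamma(w)-1}(1-q^i)
=\sum_{de=n}\frac{\omega_d(q^e)}{q^e-1}.
\]
\end{theorem}

For instance, when $n=2$ there are $(q+1)(q^3-1)$ triples with $\gamma=1$
and one with $\gamma=2$, and both sides equal $(q^2+2q+2)/(q^2-1)$. For
large $n$ a great deal of cancellation takes place. Up to the factor
$q^{n-1}(q-1)$, the terms with $\gamma=1$ count the points of the
punctual Hilbert scheme of $\AA^3$, whose dimension grows at least like
$n^{4/3}$ \cite{Iarrobino}. The right hand side has degree $n-2$ in $q$.

Next let $T$ be a smooth quasi-projective threefold over $k$. There is a
unique polynomial $Q_n(z)$, with rational coefficients depending on $T$,
such that
\[
|\Quot_T(\cE,n)|=Q_n(q^r)
\]
for every vector bundle $\cE$ on $T$, where $r$ is the rank of $\cE$ (see
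\S\ref{subsec:quot}, and compare \cite{HJ}). Rank zero corresponds to
$z=1$.

\begin{theorem}\label{thm:quot}
For every $n\geq1$ we have $Q_n(1)=0$ and
\[
Q_n'(1)=\sum_{de=n}\#T(\FF_{q^e})\,\frac{\omega_d(q^e)}{q^e-1}.
\]
Moreover, for $\cE$ of rank $r$ there is a congruence of integers
\[
|\GL(n)|\cdot|\Quot_T(\cE,n)|\equiv(q^r-1)\,|\GL(n)|\,Q_n'(1)
\pmod{(q^r-1)^2}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:J} is an induction which passes through a
larger family of counting problems. Given integers $N\geq1$ and $c\geq0$,
grade the ring $R=k[\tau]/(\tau^{c+1})$ by $\deg\tau=1$. Let $\cC_{N,c}$
be the category of pairs $(M,Z)$, where $M$ is a $\ZZ/N$-graded free
$R$-module of finite rank and $Z$ is an $R$-linear endomorphism of $M$ of
degree $c$. Morphisms are the $R$-linear maps of degree $0$ which commute
with $Z$. Let $a_n(N,c)$ be the number of isomorphism classes of
absolutely indecomposable objects of rank $n$. For $N=1$ this is the
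similarity problem for matrices over $R$, which is wild as soon as
$c\geq1$; see \cite{PSS}.

\begin{theorem}\label{thm:graded}
Fix $n\geq1$ and a rational number $\kappa\geq0$. For all sufficiently
divisible\footnote{That is, divisible by a fixed integer which depends
only on $n$ and $\kappa$.} $N$, the number $a_n(N,\kappa N)$ is given by
a polynomial in $N$. Its constant term is zero, and the coefficient of
$N$ is
\[
\frac qn\sum_{j=1}^nq^{\lfloor\kappa\gcd(j,n)\rfloor}.
\]
\end{theorem}

\begin{remark}
We do not determine $|C(n)|$ itself, nor do we decide whether it is a
polynomial in $q$. Counting points is not a homomorphism from the Hall
algebra, so the product in Theorem~1$'$ is not the generating series of
the numbers $|C(n)|/|\GL(n)|$.
\end{remark}

\begin{remark}
By a theorem of Katz \cite[Appendix]{HRV}, an integer combination of
schemes of finite type over $\ZZ$ whose point count is a polynomial
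$P(q)$ has Hodge--Deligne polynomial $P(uv)$. After clearing
denominators, it follows that Theorems~\ref{thm:J} and~\ref{thm:nil} hold
for the Hodge--Deligne polynomials of the corresponding complex
varieties, with $q=uv$.
\end{remark}

\section{Euler products and Euler integrals}\label{sec:tools}

We need two tools. The first is an Euler product, which passes between
commuting pairs and indecomposable objects. The second is an integral,
with respect to the Euler characteristic, over a chamber of the building
of $\GL(n)$.

Let $\cC^{\nil}_{N,c}$ and $\cC^{\inv}_{N,c}$ be the full subcategories
of $\cC_{N,c}$ on which $Z$ is nilpotent, respectively invertible. Put
\[
\Phi_n(N,c)=\sum_{(M,Z)}\frac{|\End(M,Z)|}{|\Aut(M,Z)|},
\]
where the sum runs over the isomorphism classes of objects of rank $n$ in
$\cC_{N,c}$. A superscript $\nil$ or $\inv$ on $a_n$ or $\Phi_n$ refers
to the corresponding subcategory. When the ground field varies, we add
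its cardinality as a last argument.

The following lemma is a standard argument of the kind used by Hua
\cite{Hua}. It is the finite field form of raising a series to the power
$\mathbb L/(\mathbb L-1)$, as in Bryan and Morrison's proofs of Euler's
formula and of \eqref{eq:FF} \cite[\S3]{BM}.

\begin{lemma}\label{lem:product}
We have
\[
\sum_{n=0}^\infty\Phi_n(N,c)\,t^n=\exp\Big(\sum_{d,e\geq1}
\frac{q^e}{q^e-1}\,a_d(N,c;q^e)\,\frac{t^{de}}e\Big),
\]
and the same identity relates $\Phi^{\nil}_n$ and $a^{\nil}_d$.
\end{lemma}

\begin{proof}
Both categories are full subcategories of the category of
finite-dimensional modules over a $k$-algebra. They are closed under
direct sums and summands, and membership can be tested after a field
extension. So the Krull--Schmidt theorem and Galois descent apply.

For an indecomposable object $S$, let $\FF_{q^{f}}$, with $f=f(S)$, be the
residue field of $\End(S)$. For the object $\bigoplus_SS^{m_S}$, the ratio
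$|\End|/|\Aut|$ can be computed modulo the radical, where it becomes the
product over $S$ of
$\#\Mat_{m_S}(\FF_{q^f})/\#\GL_{m_S}(\FF_{q^f})$. Euler's formula
\[
\sum_{m=0}^\infty\frac{|\End(m)|}{|\GL(m)|}\,t^m
=\prod_{i=0}^\infty(1-q^{-i}t)^{-1}
=\exp\Big(\sum_{h\geq1}\frac{q^h}{q^h-1}\frac{t^h}h\Big)
\]
now gives
\[
\log\sum_n\Phi_n(N,c)\,t^n=\sum_S\sum_{h\geq1}
\frac{q^{fh}}{q^{fh}-1}\,\frac{t^{h\operatorname{rk}S}}h .
\]
The indecomposables $S$ of rank $df$ with $f(S)=f$ correspond to the
Frobenius orbits of size $f$ on the isomorphism classes of
indecomposables of rank $d$ over $\bar k$. If there are $s_{d,f}$ of
them, then $a_d(N,c;q^e)=\sum_{f\mid e}f\,s_{d,f}$. The lemma follows on
setting $e=fh$.
\end{proof}

We turn to the building. Let $K=k((\pi))$, with valuation $v$, and let
$\g=\Mat_n(K)$, with elementary matrices $E_{ij}$. A \emph{norm} is a
function $y:K^n\to\RR\cup\{\infty\}$, finite away from $0$, such that
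$y(\lambda u)=v(\lambda)+y(u)$ and $y(u+u')\geq\min(y(u),y(u'))$. A norm
defines the Moy--Prasad lattices \cite{MP}
\[
\g_{y,r}=\{X\in\g: y(Xu)\geq y(u)+r\text{ for all }u\},\qquad
\g_{y,r+}=\bigcup_{s>r}\g_{y,s}.
\]
They satisfy $\g_{y,r}\g_{y,s}\subset\g_{y,r+s}$. The set $\cB$ of norms
modulo additive constants is the Bruhat--Tits building. We use the
following facts about it \cite{GI,BT1,BT2}.
\begin{enumerate}
\item[(B1)] A point $x\in\RR^n$ defines the norm
$\sum u_ie_i\mapsto\min_i(v(u_i)+x_i)$, for which
\[
\g_{x,r}=\{X: v(X_{ij})+x_i-x_j\geq r\text{ for all }i,j\}.
\]
Any two norms take this form in a common basis of $K^n$. In particular
their difference is bounded.
\item[(B2)] The space $\cB$ is a locally finite simplicial complex with a
CAT(0) metric, whose geodesics are the line segments in the coordinates
of (B1). Closed bounded subsets are compact, and non-empty convex subsets
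are contractible.
\item[(B3)] The group $G=\{g\in\GL_n(K):v(\det g)=0\}$ acts on $\cB$.
Each orbit meets the simplex
\[
\Delta=\{x\in\RR^n:x_1\geq\dots\geq x_n\geq x_1-1\}/\RR(1,\dots,1)
\]
exactly once, and the stabilizer of $x$ is $G_x=\g_{x,0}^\times$.
\end{enumerate}

Fix a non-trivial additive character $\psi_0$ of $k$, and put
$\psi(\sum a_i\pi^i)=\psi_0(a_0)$. Under the pairing $\psi(\tr XY)$, the
lattices $\g_{x,r}$ and $\g_{x,(-r)+}$ are each other's annihilators. We
give $\g$ the self-dual Haar measure, so that
\begin{equation}\label{eq:selfdual}
\vol(\g_{x,0})\vol(\g_{x,0+})=1,\qquad
\vol\big(\pi\Mat_n(k[[\pi]])\big)=q^{-n^2/2}.
\end{equation}
This measure is invariant under conjugation, and it restricts to a
two-sided Haar measure on $G$.

For a real number $\kappa\geq0$ put
\[
L_{y,\kappa}=\g_{y,0}\times\g_{y,0}\times\g_{y,-\kappa}\subset\g^3 .
\]
The hyperplanes $x_i-x_j\in\ZZ$ and $x_i-x_j+\kappa\in\ZZ$, for $i\neq j$,
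cut $\Delta$ into finitely many relatively open polytopes, which we call
\emph{$\kappa$-cells}. Both $L_{x,\kappa}$ and $G_x$ are constant on each
$\kappa$-cell. If a function $\phi$ on $\Delta$ is constant on the cells
$\sigma$ of a finite polyhedral subdivision, its \emph{Euler integral} is
\[
\int_\Delta\phi\,d\chi=\sum_\sigma(-1)^{\dim\sigma}\phi(\sigma).
\]
It does not depend on the subdivision.

Let $U\subset\g^3$ be the set of triples which generate $\g$ as a
$K$-algebra. It is non-empty and Zariski open, so its complement has
measure zero. For $w\in U$ put
\[
\cB_\kappa(w)=\{y\in\cB:w\in L_{y,\kappa}\}.
\]
This set is a union of $G$-translates of $\kappa$-cells. It is closed and
convex, because in the coordinates of (B1) it is defined by weak linear
inequalities. It is also bounded. Indeed, each $E_{ij}$ is a linear
combination of words in the entries of $w$, so there is a constant $A$
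with $E_{ij}\in\g_{y,-A}$ for all $i,j$ and all $y\in\cB_\kappa(w)$. This
forces $|y(u)-y(e_1)-\min_iv(u_i)|\leq A$ for $u\neq0$. Therefore
$\cB_\kappa(w)$ is a finite polyhedral complex, either empty or
contractible.

\begin{defn}
The \emph{depth} of $w\in U$ is
$\delta(w)=\inf\{\kappa\geq0:\cB_\kappa(w)\neq\emptyset\}\in[0,\infty]$.
\end{defn}

We have $\cB_\kappa(w)=\bigcap_{\kappa'>\kappa}\cB_{\kappa'}(w)$, so by
compactness $\cB_\kappa(w)\neq\emptyset$ if and only if
$\delta(w)\leq\kappa$. Hence the sets $\{\delta\leq\kappa\}$ are open in
$U$, and $\delta$ is a $G$-invariant Borel function.

The next lemma is the fixed point argument behind Kottwitz's
Euler--Poincar\'e functions \cite{Kottwitz}; see \cite{BKV} for
alternating sums of this kind in positive depth. Groechenig, Wyss and
Ziegler \cite{GWZ} have used buildings to relate non-archimedean
integrals to plethystic logarithms for smooth stacks.

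\begin{lemma}\label{lem:unfold}
Fix $\kappa_0>0$. There is an integrable function $\beta$ on $U$ such
that, for all $\kappa\in[0,\kappa_0]$ and every bounded $G$-invariant
Borel function $h$ on $U$,
\[
\int_\Delta\Big(\frac1{\vol G_x}\int_{L_{x,\kappa}}h(w)\,dw\Big)d\chi
=\int_{\{\delta\leq\kappa\}}h(w)\beta(w)\,dw .
\]
\end{lemma}

\begin{proof}
For a $\kappa$-cell $\sigma$ and $x\in\sigma$, let $\theta_\sigma$ be the
indicator function of $L_{x,\kappa}$ divided by $\vol G_x$. By (B3),
\[
\nu_\sigma(w)=\int_G\theta_\sigma(g^{-1}wg)\,dg
\]
is the number of $G$-translates of $\sigma$ contained in $\cB_\kappa(w)$.
So $\sum_\sigma(-1)^{\dim\sigma}\nu_\sigma(w)$ is the Euler
characteristic of $\cB_\kappa(w)$. This is $1$ if $\delta(w)\leq\kappa$
and $0$ otherwise.

On $\{\delta\leq\kappa_0\}$ define
$\beta=\sum_\rho\theta_\rho/\sum_\rho\nu_\rho$, where $\rho$ runs over the
$\kappa_0$-cells and $\theta_\rho,\nu_\rho$ are formed with $\kappa_0$.
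Extend $\beta$ by zero. The denominator is a $G$-invariant positive
integer. Hence $\beta$ is integrable, and $\int_G\beta(gwg^{-1})\,dg=1$
whenever $\delta(w)\leq\kappa_0$. For a $\kappa$-cell $\sigma$, the
substitution $w\mapsto g^{-1}wg$ gives
\[
\int_Uh\,\theta_\sigma\,dw
=\int_G\int_Uh(w)\,\theta_\sigma(w)\,\beta(gwg^{-1})\,dw\,dg
=\int_Uh\,\beta\,\nu_\sigma\,dw .
\]
The same computation with $h=1$ shows that the integrals converge
absolutely. Now take the alternating sum over $\sigma$.
\end{proof}

We apply this to the potential
\[
f(X,Y,Z)=\tr(Z[X,Y])=\tr(Y[Z,X])=\tr(X[Y,Z]),
\]
whose critical points are the commuting triples (cf.\ \cite{BBS}). The
\emph{leading terms} $\bar X,\bar Y,\bar Z$ of
$w=(X,Y,Z)\in L_{x,\kappa}$ are the images of $X,Y,Z$ in degrees
$0,0,-\kappa$ of the graded ring $\bigoplus_r\g_{x,r}/\g_{x,r+}$. Put
\[
\phi(x,\kappa)=\frac1{\vol G_x}\int_{L_{x,\kappa}}\psi(f(w))\,dw,\qquad
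I_n(\kappa)=\int_\Delta\phi(x,\kappa)\,d\chi .
\]
For $\kappa>0$, define $\phi^{\nil}(x,\kappa)$ in the same way as
$\phi(x,\kappa)$, but integrating only over those $w$ for which $\bar Z$
is nilpotent.

\begin{lemma}\label{lem:limit}
The function $I_n$ on $[0,\infty)$ is a right continuous step function.
Its jumps occur at rational points, and there are finitely many in each
bounded interval. For $\kappa>0$, the function $\phi^{\nil}(\cdot,\kappa)$
is constant on $\kappa$-cells, and the left limit of $I_n$ is
\[
I_n(\kappa-)=\int_\Delta\phi^{\nil}(x,\kappa)\,d\chi .
\]
\end{lemma}

\begin{proof}
Let $\kappa_0$ be a large integer. The hyperplanes $x_i-x_j\in\ZZ$ (for
$i\neq j$) and $x_i-x_j+\kappa\in\ZZ$ (for all $i,j$) cut
$\Delta\times[0,\kappa_0]$ into finitely many relatively open rational
polytopes, and $\phi$ is constant on each. Each polytope projects either
to a rational point of $[0,\kappa_0]$ or to an open interval with
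rational endpoints, and its non-empty fibers are relatively open
polytopes of constant dimension. So $I_n$ is a step function with jumps
as described.

By Lemma~\ref{lem:unfold},
$I_n(\kappa)=\int_{\{\delta\leq\kappa\}}\psi(f)\beta\,dw$. Dominated
convergence shows that $I_n$ is right continuous and that
$I_n(\kappa-)=\int_{\{\delta<\kappa\}}\psi(f)\beta\,dw$. We apply
Lemma~\ref{lem:unfold} again, taking for $h$ the product of $\psi(f)$ and
the indicator function of $\{\delta<\kappa\}$. Both remaining assertions
then follow once we show that, for each $x$,
\begin{equation}\label{eq:local}
\frac1{\vol G_x}\int_{L_{x,\kappa}\cap\{\delta<\kappa\}}\psi(f)\,dw
=\phi^{\nil}(x,\kappa).
\end{equation}

We first claim that $w\in L_{x,\kappa}\cap U$ has $\delta(w)<\kappa$ if
and only if the following holds:
\begin{itemize}
\item[$(*)$] for some $m\geq1$, every word in $\bar X,\bar Y,\bar Z$ with
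exactly $m$ letters $\bar Z$ is zero.
\end{itemize}
For a word $W$ in $X,Y,Z$, let $j(W)$ be the number of letters $Z$.
Suppose that $w\in L_{y,\kappa'}$ with $\kappa'<\kappa$. Since $x-y$ is
bounded, there is a constant $A$ such that every word with $j(W)=m$ lies
in $\g_{y,-m\kappa'}\subset\g_{x,-m\kappa'-A}$. For large $m$ this
lattice is contained in $\g_{x,(-m\kappa)+}$, which gives $(*)$.

Conversely, assume $(*)$. The jumps of the filtration $\g_{x,r}$ are
discrete, so $\g_{x,(-m\kappa)+}=\g_{x,-m\kappa'}$ for some $\kappa'$
with $0\leq\kappa'<\kappa$. Cut an arbitrary word $W$ into subwords
having $m$ letters $Z$ each, and a remainder having fewer. This shows
that $W\in\g_{x,-j(W)\kappa'-m\kappa}$. Therefore
\[
y(u)=\inf_W\big(x(Wu)+j(W)\kappa'\big),
\]
where the empty word is allowed, satisfies $x-m\kappa\leq y\leq x$ and is
a norm. By construction $y(Xu)\geq y(u)$, $y(Yu)\geq y(u)$ and
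$y(Zu)\geq y(u)-\kappa'$. So $\delta(w)\leq\kappa'<\kappa$, and the claim
is proved.

Thus, up to a set of measure zero, both sides of \eqref{eq:local} are
integrals over unions of cosets of
$\g_{x,0+}\times\g_{x,0+}\times\g_{x,(-\kappa)+}$. Consider a coset on
which $[\bar Z,\bar X]\neq0$. On it $[Z,X]\notin\g_{x,(-\kappa)+}$, and
because $\kappa>0$ this implies $[Z,X]\notin\g_{x,0}$. So
$Y\mapsto\psi(\tr(Y[Z,X]))$ is a non-trivial character of $\g_{x,0+}$,
and the integral of $\psi(f)$ over the coset is zero. If
$[\bar Y,\bar Z]\neq0$, the same conclusion follows by integrating over
$X$. On each remaining coset $\bar Z$ commutes with $\bar X$ and
$\bar Y$, and there $(*)$ says exactly that $\bar Z$ is nilpotent. This
proves \eqref{eq:local}.
\end{proof}

\section{The main argument}\label{sec:main}

We begin by identifying $I_n(\kappa)$ with a linear term in $N$.
Lemma~\ref{lem:limit} then says that, to first order in $N$, the
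nilpotent objects at a given $\kappa$ are as numerous as all the objects
at a slightly smaller $\kappa$. The invertible objects reduce to
nilpotent ones by a change of grading and a translation. Together these
facts give a recursion which we can solve.

\subsection{The linear term in $N$}\label{subsec:linear}

\begin{lemma}\label{lem:linear}
Let $n\geq1$, and let $\kappa\geq0$ be rational. For sufficiently
divisible $N$, the number $\Phi_n(N,\kappa N)$ is a polynomial in $N$
without constant term, and the coefficient of $N$ is $I_n(\kappa)/n$. If
$\kappa>0$, the same holds for $\Phi_n^{\nil}(N,\kappa N)$, with
coefficient $I_n(\kappa-)/n$.
\end{lemma}

\begin{proof}
Let $c=\kappa N$ be an integer. For $x\in(\frac1N\ZZ)^n$, let $M_x$ be
the graded free $R$-module whose $i$th generator has degree $-Nx_i$
modulo $N$. The rule
$\pi^aE_{ij}\mapsto\tau^{N(a+x_i-x_j)}E_{ij}$ identifies the ring
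$\g_{x,0}/\g_{x,\kappa+}$ with the endomorphisms of $M_x$ of degree $0$.
The rule $\pi^aE_{ij}\mapsto\tau^{c+N(a+x_i-x_j)}E_{ij}$ identifies the
bimodule $\g_{x,-\kappa}/\g_{x,0+}$ with the endomorphisms of degree $c$.

The reduction modulo $\tau$ of the endomorphism attached to $Z$ is
obtained from $\bar Z$ by setting $\pi=1$. This substitution is
multiplicative, and it is injective on each homogeneous piece. So the
endomorphism is nilpotent if and only if $\bar Z$ is.

Integrating over $Y$ in the definition of $\phi$ gives
\[
\phi(x,\kappa)=\frac{\vol\g_{x,0}}{\vol G_x}\,
\vol\{(X,Z)\in\g_{x,0}\times\g_{x,-\kappa}:[Z,X]\in\g_{x,0+}\}.
\]
The condition on $(X,Z)$ says that the attached endomorphisms of $M_x$
commute. We have $\vol G_x=|\Aut M_x|\vol\g_{x,\kappa+}$, so
\eqref{eq:selfdual} yields
\[
\phi(x,\kappa)=\frac{\#\{\text{commuting endomorphisms $X,Z$ of $M_x$ of
degrees $0,c$}\}}{|\Aut M_x|}.
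\]
By the orbit--stabilizer formula, this is the contribution to
$\Phi_n(N,c)$ of the objects whose underlying module is $M_x$. Hence
\begin{equation}\label{eq:sumx}
\Phi_n(N,c)=\sum_{x\in(\frac1N\ZZ/\ZZ)^n/S_n}\phi(x,\kappa),
\end{equation}
and likewise for $\Phi^{\nil}_n$ and $\phi^{\nil}$.

Each orbit of $\ZZ^n\rtimes S_n$ on $\RR^n$ contains exactly one $x$ with
$x_1\geq\dots\geq x_n\geq x_1-1$ and $0\leq\sum x_i<1$. Let $\Lambda$ be
the image of $\ZZ^n$ in $\RR^n/\RR(1,\dots,1)$. If $n\mid N$, each point
of $\frac1N\Lambda$ has exactly $N/n$ lifts to $(\frac1N\ZZ)^n$ with
$0\leq\sum x_i<1$. So
\[
\Phi_n(N,\kappa N)=\frac Nn\sum_\sigma\phi(\sigma,\kappa)\,
\#\big(\sigma\cap\tfrac1N\Lambda\big),
\]
where $\sigma$ runs over the $\kappa$-cells. These are relatively open
rational polytopes. By Ehrhart's theorem and Ehrhart--Macdonald
reciprocity \cite[\S4.6]{Stanley}, for sufficiently divisible $N$ the
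number $\#(\sigma\cap\frac1N\Lambda)$ is a polynomial in $N$ with
constant term $(-1)^{\dim\sigma}$. This proves the first statement. The
second follows in the same way, using Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graded}}

The next lemma disposes of the invertible objects. Its first step is
analogous to the descent of strata to a ramified extension in \cite{BK}.
Its second step is the comparison of invertible and nilpotent operators
by translation along the affine line, which is used in \cite[\S3]{BM}.

\begin{lemma}\label{lem:descent}
Let $N'=\gcd(N,c)$ and $m=N/N'$. Then
\[
a_n(N,c)=a_n^{\nil}(N,c)+(q-1)\,a^{\nil}_{n/m}(N',c),
\]
where the last term is zero unless $m\mid n$.
\end{lemma}

\begin{proof}
The map $Z^N$ has degree $0$, so it is an endomorphism of the object
$(M,Z)$. By Fitting's lemma, $Z$ is nilpotent or invertible on an
indecomposable object. Thus $a_n=a_n^{\nil}+a_n^{\inv}$.

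Suppose that $Z$ is invertible, and form the $\ZZ$-graded $R$-module
$\widetilde M=\bigoplus_{i\in\ZZ}M_{i\bmod N}$. It has two commuting
automorphisms, namely the shift of degree $N$ and the lift of $Z$ of
degree $c$. We recover $M$ as the coinvariants of the shift. In this way
$\cC^{\inv}_{N,c}$ is equivalent to the category of $\ZZ$-graded free
$R$-modules with finite-dimensional graded pieces, equipped with an
$R$-linear action of $\ZZ^2$ in which $(a,b)$ has degree $aN+bc$. The
vectors $(N,c)$ and $(N',c)$ have the same greatest common divisor, so
they lie in the same orbit of $\GL_2(\ZZ)$. Changing the basis of $\ZZ^2$
therefore gives an equivalence
$\cC^{\inv}_{N,c}\simeq\cC^{\inv}_{N',c}$, compatible with field
extensions.

The rank of $M$ is the total dimension of $N$ consecutive graded pieces
of $\widetilde M/\tau\widetilde M$, and the dimensions of these pieces
have period $N'$. So the equivalence divides ranks by $m$, and
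$a_n^{\inv}(N,c)=a^{\inv}_{n/m}(N',c)$.

Since $N'\mid c$, on an object of $\cC_{N',c}$ the map $Z$ is itself an
endomorphism. If the object is absolutely indecomposable, its
endomorphism ring is local with residue field $k$. Hence there is a
unique $\lambda\in k$ such that $Z-\lambda$ is nilpotent, and $Z$ is
invertible exactly when $\lambda\neq0$. The translations
$Z\mapsto Z-\lambda$ are automorphisms of the category, so
$a^{\inv}_{n/m}(N',c)=(q-1)\,a^{\nil}_{n/m}(N',c)$.
\end{proof}

Take logarithms in Lemma~\ref{lem:product}, with $c=\kappa N$. We find
that
\[
\sum_{de=n}\frac{q^e}{e(q^e-1)}\,a_d(N,\kappa N;q^e)-\Phi_n(N,\kappa N)
\]
is a polynomial in $\Phi_1,\dots,\Phi_{n-1}$ with no constant or linear
terms. By Lemma~\ref{lem:linear}, it is a polynomial in $N$ divisible by
$N^2$. Induction on $n$, for all $q$ at once, shows that
$a_n(N,\kappa N)$ is a polynomial in $N$ without constant term for
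sufficiently divisible $N$. Write $b_n(\kappa;q)/n$ for its coefficient
of $N$. Comparing linear terms gives
\begin{equation}\label{eq:Ib}
I_n(\kappa)=\sum_{de=n}\frac{q^e}{q^e-1}\,b_d(\kappa;q^e).
\end{equation}

This system is triangular, and its coefficients do not depend on
$\kappa$. We use it to define $b_n(\kappa)=b_n(\kappa;q)$ for all real
$\kappa\geq0$. By Lemma~\ref{lem:limit}, $b_n$ is a right continuous step
function whose jumps are rational and finite in number on each bounded
interval. The same argument applies to the nilpotent subcategories, with
$I_n(\kappa-)$ in place of $I_n(\kappa)$. So for rational $\kappa>0$, the
coefficient of $N$ in $a_n^{\nil}(N,\kappa N)$ is $b_n(\kappa-)/n$.

Let $\kappa>0$ have denominator $m$ in lowest terms. For $c=\kappa N$ we
have $\gcd(N,c)=N/m$ and $c=(m\kappa)(N/m)$. Taking the coefficient of
$N$ in Lemma~\ref{lem:descent} and multiplying by $n$, we obtain
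\begin{equation}\label{eq:recursion}
b_n(\kappa)-b_n(\kappa-)=
\begin{cases}
(q-1)\,b_{n/m}\big((m\kappa)-\big)&\text{if }m\mid n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
When $c=0$, an absolutely indecomposable object is a single Jordan block
with eigenvalue in $k$, placed in one of the $N$ degrees. Hence
$a_n(N,0)=qN$ and $b_n(0)=qn$.

These initial values and the recursion \eqref{eq:recursion} determine the
step functions $b_n$: we use induction on $n$, and for each $n$ we cross
the points of $\frac1n\ZZ$ one at a time. It remains to check that
\[
F_n(\kappa)=q\sum_{j=1}^nq^{\lfloor\kappa\gcd(j,n)\rfloor}
\]
satisfies the same conditions. It is right continuous, and $F_n(0)=qn$.
The $j$th term jumps at $\kappa$ exactly when $m\mid\gcd(j,n)$. This never
happens unless $m\mid n$. If $m\mid n$, it happens for $j=mj'$ with
$1\leq j'\leq n/m$, and then $\kappa\gcd(j,n)=m\kappa\gcd(j',n/m)$. Since
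$m\kappa$ is an integer,
\[
F_n(\kappa)-F_n(\kappa-)=(q-1)\,q\sum_{j'=1}^{n/m}q^{m\kappa\gcd(j',n/m)-1}
=(q-1)\,F_{n/m}\big((m\kappa)-\big).
\]
Thus $b_n=F_n$, which is Theorem~\ref{thm:graded}. \qed

\subsection{Proof of Theorem~\ref{thm:J}}

Commuting triples appear at $\kappa=1$. Let $x\in\RR^n$ satisfy
$x_1\geq\dots\geq x_n>x_1-1$, and let $\alpha$ list the multiplicities of
its distinct entries, in order. We claim that
\begin{equation}\label{eq:triples}
\phi(x,1)=\frac{|C(\alpha)|}{|P_\alpha|}.
\end{equation}
By (B1) we have $\g_{x,0}=\p_\alpha(k)\oplus\pi\Mat_n(k[[\pi]])$, so
$\vol G_x=q^{-n^2/2}|P_\alpha|$. Since $\g_{x,-1}=\pi^{-1}\g_{x,0}$,
rescaling $Z$ gives
\[
\phi(x,1)=\frac{q^{n^2}}{\vol G_x}\int_{\g_{x,0}^3}\psi(\pi^{-1}f(w))\,dw .
\]
Write $w=w_0+\pi w_1+\cdots$, where $w_i=(X_i,Y_i,Z_i)$ has entries in
$k$. Then
\[
\psi(\pi^{-1}f(w))=
\psi_0\big(\tr(X_1[Y_0,Z_0]+Y_1[Z_0,X_0]+Z_1[X_0,Y_0])\big).
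\]
Here $w_0\in\p_\alpha(k)^3$, while $w_1$ is an arbitrary triple of
matrices. For fixed $w_0$ the integral is therefore $q^{-3n^2/2}$ if
$w_0\in C(\alpha)$, and zero otherwise. The powers of $q$ cancel, and
\eqref{eq:triples} follows.

In \eqref{eq:sumx} with $c=N$, choose the representatives with
$1>x_1\geq\dots\geq x_n\geq0$. Exactly $\binom N{\ell(\alpha)}$ of them
have multiplicities $\alpha$, so
\[
\Phi_n(N,N)=\sum_\alpha\binom N{\ell(\alpha)}\frac{|C(\alpha)|}{|P_\alpha|}.
\]
The coefficient of $N$ in $\binom N\ell$ is $(-1)^{\ell-1}/\ell$. Hence
$J_n=I_n(1)/n$ by Lemma~\ref{lem:linear}. Theorem~\ref{thm:graded} gives
$b_d(1;q)=q^2\omega_d(q)$, and substituting this into \eqref{eq:Ib}
proves Theorem~\ref{thm:J}. \qed

\subsection{Proof of Theorems~\ref{thm:nil} and~\ref{thm:quot}}
\label{subsec:quot}

We first rewrite $J_n$. Let $x$ be as in \eqref{eq:triples}. Subtract $1$
from its first $\alpha_1$ entries and move them to the end. The result is
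a vector of the same kind, with multiplicities
$(\alpha_2,\dots,\alpha_\ell,\alpha_1)$. The two norms are conjugate under
$\GL_n(K)$, so they give the same value of $\phi(\cdot,1)$. By
\eqref{eq:triples}, the ratio $|C(\alpha)|/|P_\alpha|$ is invariant under
cyclic rotation of $\alpha$. The average of $\alpha_1$ over the $\ell$
rotations is $n/\ell$, and therefore
\begin{equation}\label{eq:rooted}
nJ_n=\sum_\alpha(-1)^{\ell(\alpha)-1}\alpha_1\frac{|C(\alpha)|}{|P_\alpha|}.
\end{equation}

Let $M\neq0$ be a zero-dimensional coherent sheaf on the threefold $T$,
and let $\mu$ be the M\"obius function of its lattice of subsheaves. Put
\[
S_M(z)=\sum_{M'\subset M}\mu(M',M)\,z^{h^0(M')}\in\ZZ[z].
\]
If $\cE$ has rank $r$, there are $q^{rh^0(M')}$ maps $\cE\to M'$. By
M\"obius inversion, $S_M(q^r)$ is the number of surjections $\cE\to M$.
So the polynomial in Theorem~\ref{thm:quot} is
\[
Q_n(z)=\sum_M\frac{S_M(z)}{|\Aut M|},
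\]
where $M$ runs over the finitely many isomorphism classes with
$h^0(M)=n$.

Suppose that at a closed point $p$ of its support, of degree $e_p$, the
sheaf $M$ has length $l_p$ and needs $\gamma_p$ generators. Counting
surjections with Nakayama's lemma gives
\[
S_M(z)=\prod_pz^{e_p(l_p-\gamma_p)}\prod_{i=0}^{\gamma_p-1}(z^{e_p}-q^{e_pi})
\]
at $z=q^r$ for all $r\geq1$, and hence identically. Each point of the
support contributes a simple zero at $z=1$. Thus $S_M(1)=0$, and
$S_M'(1)=0$ unless the support is a single point $p$. In that case
$S_M'(1)=e_p\prod_{i=1}^{\gamma_p-1}(1-q^{e_pi})$.

Let $H_n(q)$ be the left hand side of Theorem~\ref{thm:nil}, and let
$c_e(T)$ be the number of closed points of $T$ of degree $e$. The
completed local ring at such a point is a power series ring in three
variables over $\FF_{q^e}$. Its modules of finite length are the
commuting nilpotent triples over $\FF_{q^e}$. It follows that $Q_n(1)=0$
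and
\begin{equation}\label{eq:localglobal}
Q_n'(1)=\sum_{e\mid n}e\,c_e(T)\,H_{n/e}(q^e).
\end{equation}
Let $\widetilde H_n(q)$ be the right hand side of Theorem~\ref{thm:nil}.
Since $\#T(\FF_{q^h})=\sum_{e\mid h}e\,c_e(T)$, we have
\begin{equation}\label{eq:candidate}
\sum_{e\mid n}e\,c_e(T)\,\widetilde H_{n/e}(q^e)
=\sum_{dh=n}\#T(\FF_{q^h})\,\frac{\omega_d(q^h)}{q^h-1}.
\end{equation}

Now take $T=\AA^3$. By P.~Hall's theorem \cite[\S3.8]{Stanley},
$\mu(M',M)$ is the sum of $(-1)^{\ell-1}$ over all chains
$M'=M_1\subsetneq\dots\subsetneq M_\ell=M$. Hence $S_M'(1)$ is the sum of
$(-1)^{\ell-1}h^0(M_1)$ over all chains
$0\subsetneq M_1\subsetneq\dots\subsetneq M_\ell=M$. The sheaves equipped
with such a chain, with successive quotients of dimensions
$\alpha_1,\dots,\alpha_\ell$, form the groupoid
$C(\alpha)(k)/P_\alpha(k)$. So \eqref{eq:rooted} says that
$Q_n'(1)=nJ_n$.

By Theorem~\ref{thm:J}, the expressions \eqref{eq:localglobal} and
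\eqref{eq:candidate} are therefore equal for $T=\AA^3$. Since
$c_1(\AA^3)=q^3\neq0$, induction on $n$, for all $q$ at once, gives
$H_n=\widetilde H_n$. This is Theorem~\ref{thm:nil}.

For general $T$, equations \eqref{eq:localglobal} and
\eqref{eq:candidate} now give the formula for $Q_n'(1)$. Finally,
$\Aut M$ is a subgroup of $\GL(H^0(M))$, so $|\GL(n)|\,Q_n(z)$ has integer
coefficients. Expanding this polynomial about $z=1$ and setting $z=q^r$
gives the congruence in Theorem~\ref{thm:quot}. \qed

\end{document}
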